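\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\ep{\varepsilon}

\begin{document}

\title{A short proof of the expansion of R\'enyi entropy \\
in the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Bobkov and
Marsiglietti on the convergence, asymptotic expansion and eventual
monotonicity of R\'enyi entropies of normalized i.i.d. sums. The moment
assumptions and remainder terms are unchanged, but no non-uniform limit
theorem is needed.
\end{abstract}

\maketitle
\markboth{R\'enyi entropy in the CLT}{R\'enyi entropy in the CLT}

\section{{\bf Introduction}}

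Let $1 < r \leq \infty$, and let $r' = \frac{r}{r-1}$ be the conjugate
exponent ($r'=1$ for $r=\infty$). The R\'enyi entropy and entropy power of
a random variable $X$ with density $p$ are functions of the $L^r$-norm of~$p$:
$$
h_r(X) = -r' \log \|p\|_r, \qquad N_r(X) = e^{2h_r(X)}.
$$
If $X$ has no density in $L^r(\R)$, one puts $h_r(X) = -\infty$ and $N_r(X)=0$.

We consider these functionals along the sequence
$$
Z_n = \frac{X_1 + \dots + X_n}{\sqrt{n}},
$$
where the $X_k$ are independent copies of a random variable $X$ with
$\E X = 0$ and $\E X^2 = 1$. Let $Z$ be standard normal, with density $\varphi$.
For the Shannon entropy ($r=1$), Barron [B] proved that
$h_1(Z_n) \to h_1(Z)$ as soon as some $h_1(Z_n)$ is finite. This convergence
is monotone by the theorem of Artstein, Ball, Barthe and Naor [A-B-B-N], and
it was refined to an expansion in powers of $1/n$ in [B-C-G2].

The corresponding questions for $r>1$ were answered by Bobkov and Marsiglietti
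[B-M2] (cf. also [B-M1], Section VII) in three theorems, which we reprove here.
To state them, write $f(t) = \E\,e^{itX}$ and $\beta_s = \E\,|X|^s$. When
$\beta_k<\infty$, let $\gamma_k = i^{-k}(\log f)^{(k)}(0)$ be the $k$-th
cumulant, so that $\gamma_2 = 1$, $\gamma_3 = \E X^3$, $\gamma_4 = \E X^4 - 3$.

\begin{theorem}\label{t1}
For each $1 < r \leq \infty$, the following properties are equivalent:

$a)$ $h_r(Z_n) \to h_r(Z)$, that is, $N_r(Z_n) \to N_r(Z)$, as $n \to \infty$;

$b)$ $Z_n$ has a bounded density for some $n$;

$c)$ $Z_n$ has a bounded density for all sufficiently large $n$;

$d)$ there exists $\nu \geq 1$ such that
\begin{equation}\label{smooth}
\int_{-\infty}^\infty |f(t)|^\nu\,dt < \infty.
\end{equation}
\end{theorem}

The central result is the expansion. Its first coefficient is
$$
b(r) = \frac{1}{12}\Big(1 - \frac{2}{r}\Big)\gamma_3^2 -
\frac{1}{8}\Big(1 - \frac{1}{r}\Big)\gamma_4, \qquad 1 < r \leq \infty.
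$$

\begin{theorem}\label{t2}
Assume \eqref{smooth}, and let $\beta_s<\infty$ for a real number $s \geq 2$.
For each $1 < r \leq \infty$, as $n \to \infty$,
\begin{align}
h_r(Z_n) & = h_r(Z) + \sum_{1 \leq j \leq \frac{s-2}{2}} \frac{b_j}{n^j}
+ o\big(n^{-\frac{s-2}{2}}\big), \label{hexp} \\
N_r(Z_n) & = N_r(Z)\,\Big(1 + \sum_{1 \leq j \leq \frac{s-2}{2}}
\frac{c_j}{n^j}\Big) + o\big(n^{-\frac{s-2}{2}}\big). \label{Nexp}
\end{align}
The numbers $b_j$ and $c_j$ depend only on $r$ and
$\gamma_3,\dots,\gamma_{2j+2}$. The sums are empty for $s<4$, while for
$s \geq 4$ we have $b_1 = b(r)$ and $c_1 = 2b(r)$.
\end{theorem}

For finite $r$, this is Theorem 1.2 together with Proposition 8.1 of [B-M2].
For $r=\infty$, the expansion is worked out there for $s=6$. That value of $s$
also decides the question of eventual monotonicity when $b(r) \neq 0$.

\begin{theorem}\label{t3}
Assume \eqref{smooth}, and let $\beta_6 < \infty$, $1 < r \leq \infty$. From
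some index $n_0$ on, the sequence $N_r(Z_n)$ is strictly increasing if
$b(r)<0$, and strictly decreasing if $b(r)>0$.
\end{theorem}

As in [B-M2], we compare the density $p_n$ of $Z_n$ with its Edgeworth
approximation. The difficulty is to integrate the error over the whole line
without losing anything in the rate. In [B-M2] the line is cut at
$|x| = \sqrt{(s-2)\log n}$. The tails are estimated by the non-uniform
expansion for distribution functions of Osipov and Petrov [O-P]. The central
part is estimated by the non-uniform local limit theorem of Bobkov, Chistyakov
and G\"otze [B-C-G1], whose proof involves fractional integrals and
derivatives. We know of no other published proof of Theorems
\ref{t2}--\ref{t3}. Theorem \ref{t1} was extended to $\R^d$ in [L-M-M] along
the lines of the original argument.

Both non-uniform theorems will be replaced by one elementary inequality,
Lemma \ref{stab}. The closest earlier bound known to us is due to Cui, Sun
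and Ding ([C-S-D], proof of Lemma 1): for probability densities $p$ and $q$,
\begin{equation}\label{csd}
\int |p^r - q^r|\,dx \, \leq \,
r\,\|p-q\|_\infty \int (p^{r-1} + q^{r-1})\,dx.
\end{equation}
Assuming \eqref{smooth} and the finiteness of all moments, they deduced that
$h_r(Z_n) = h_r(Z) + O(n^{-1/2})$. Under the hypotheses of Theorem \ref{t2},
however, $\int p_n^{r-1}\,dx$ may be infinite for $r$ close to 1. Our
observation is that, since $p$ and $q$ have equal mass, the last integral in
\eqref{csd} may be replaced with one involving $q$ alone. After that, only the
unweighted local expansion is required, and we prove it in full.

The other simplification is to regard $1/\sqrt{n}$ as a real parameter $z$. The
$L^r$-norm of the Edgeworth approximation is an even function of $z$. It can be
expanded without truncation for $r<\infty$, and by the implicit function theorem
for $r=\infty$. Only the coefficient $b_1$ has to be computed; the explicit
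second order terms found in [B-M2] do not enter the theorems above and are not
reproduced here.

Section 2 contains the inequality, and Section 3 the local expansion. The norms
of the approximating functions are studied in Sections 4--5, and the theorems
are deduced in Section 6. Integrals without limits are taken over $\R$, and $C$
stands for constants that depend only on $r$, $s$ and the law of $X$.
The sections are:

\vskip3mm
1. Introduction

2. Comparison of $L^r$-norms

3. Uniform approximation of densities

4. $L^r$-norm of the approximating functions

5. Maximum of the approximating functions

6. Proofs of Theorems 1.1--1.3

\section{{\bf Comparison of $L^r$-norms}}

A non-negative function cannot fall much below $q$ at points where $q$ is small.
If it has the same integral as $q$, its total excess over $q$ equals its total
deficit, as in Scheff\'e's lemma [S]. These two facts control the tails.

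\begin{lemma}\label{stab}
Let $p$ be a probability density, and let $q$ be a real integrable function
such that $\int q\,dx = 1$ and $|p-q| \leq \delta$, where $0<\delta \leq 1$.
Then, for $1<r<\infty$ and $\theta = \min(1,r-1)$,
\begin{equation}\label{stabineq}
\int \big|\,p^r - |q|^r\big|\,dx \, \leq \,
r\,2^r\,\delta \int \big(|q|^{r-1} + |q|^\theta\big)\,dx.
\end{equation}
\end{lemma}

\noindent
{\bf Proof.} Since $p \geq 0$, we have
$(q-p)^+ \leq \min(\delta,|q|) \leq \delta^{1-\theta}|q|^\theta$. Since also
$\int (q-p)\,dx = 0$,
\begin{equation}\label{l1}
\int |p-q|\,dx \, = \, 2\int (q-p)^+\,dx \, \leq \,
2\,\delta^{1-\theta} \int |q|^\theta\,dx.
\end{equation}
By the mean value theorem,
$$
\big|\,p^r - |q|^r\big| \, \leq \, r\,(|q|+\delta)^{r-1}\,|p-q| \, \leq \,
r\,2^{r-1}\big(\delta\,|q|^{r-1} + \delta^{r-1}\,|p-q|\big).
$$
Integrate this, apply \eqref{l1}, and note that $\delta^{r-\theta} \leq \delta$.
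\qed

\section{{\bf Uniform Approximation of Densities}}

Let $\beta_s<\infty$ for some $s \geq 2$, and let $m = [s]$ be the integer part
of $s$. Put $K(t) = \sum_{k=2}^m \frac{\gamma_k}{k!}\,(it)^k$ and, for real
$z$ and $t$,
$$
G(z,t) \, = \, \exp\Big\{-\frac{t^2}{2} +
\sum_{k=3}^m \frac{\gamma_k}{k!}\,(it)^k z^{k-2}\Big\}.
$$
Thus $G(z,t) = \exp\{z^{-2}K(zt)\}$ for $z \neq 0$. The Taylor polynomial of
$G$ of order $m-2$ in the variable $z$ has the form
$$
g_z(t) = e^{-t^2/2}\,\Big(1 + \sum_{k=1}^{m-2} P_k(it)\,z^k\Big),
$$
where the $P_k$ are real polynomials. The function $(it)^l e^{-t^2/2}$ is the
Fourier transform of $(-1)^l\varphi^{(l)} = H_l\,\varphi$, where $H_l$ is the
Chebyshev--Hermite polynomial. Hence $g_z(t) = \int e^{itx} q_z(x)\,dx$ with
$$
q_z(x) = \varphi(x)\,\Big(1 + \sum_{k=1}^{m-2} Q_k(x)\,z^k\Big),
$$
where $Q_k$ is obtained from $P_k$ by replacing each power $x^l$ with $H_l(x)$.
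For $m \geq 4$,
\begin{equation}\label{Q}
Q_1 = \frac{\gamma_3}{6}\,H_3, \qquad
Q_2 = \frac{\gamma_4}{24}\,H_4 + \frac{\gamma_3^2}{72}\,H_6,
\end{equation}
with $H_3 = x^3-3x$, $H_4 = x^4 - 6x^2+3$ and $H_6 = x^6 - 15x^4 + 45x^2 - 15$.

The identities $G(z,0)=1$ and $G(-z,t) = G(z,-t)$ pass to the Taylor
polynomial $g_z$, and therefore
\begin{equation}\label{sym}
\int q_z(x)\,dx = 1, \qquad q_{-z}(x) = q_z(-x).
\end{equation}

At $z = 1/\sqrt{n}$, the function $q_z$ is the usual Edgeworth approximation.
The next statement is classical for integer $s$ ([G-K]; [F], Chapter XVI), and
for real $s$ it is a weak form of a result in [B-C-G1]. The classical Fourier
argument covers all $s$, and we give it here.

\begin{proposition}\label{llt}
Assume \eqref{smooth}. For $n \geq \nu$, the random variable $Z_n$ has
a bounded continuous density $p_n$, and with $\ep = 1/\sqrt{n}$,
$$
\|p_n - q_\ep\|_\infty = o(\ep^{s-2}) \qquad (n \to \infty).
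$$
\end{proposition}

\noindent
{\bf Proof.} For $n \geq \nu$, the characteristic function
$f_n(t) = f(\ep t)^n$ of $Z_n$ is integrable. Fourier inversion gives the first
claim and reduces the second one to
\begin{equation}\label{four}
\int |f_n(t) - g_\ep(t)|\,dt = o(\ep^{s-2}).
\end{equation}

For real $y$, we have
$$
\Big|e^{iy} - \sum_{k=0}^m \frac{(iy)^k}{k!}\Big| \, \leq \,
2\min\big(|y|^m,|y|^{m+1}\big) \, \leq \, 2\,|y|^s \min\big(1,|y|^{m+1-s}\big).
$$
Taking $y = tX$ and using dominated convergence, we see that $f$ differs from
its Taylor polynomial of order $m$ by $o(|t|^s)$ as $t \to 0$. By the
definition of the cumulants, the entire function $e^{K}$ has the same Taylor
polynomial. Hence
$$
|f(t) - e^{K(t)}| = |t|^s\,\omega(t), \qquad
\lim_{t \to 0}\,\omega(t) = \omega(0) = 0.
$$
Since both $f(t)$ and $e^{K(t)}$ equal $1 - t^2/2 + o(t^2)$, we may fix
$\eta>0$ such that
\begin{equation}\label{eta}
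\omega(t) \leq 1, \qquad |f(t)| \leq e^{-t^2/4}, \qquad
|e^{K(t)}| \leq e^{-t^2/4} \qquad (|t| \leq \eta).
\end{equation}

Let $|t| \leq \eta\sqrt{n}$ and $n \geq 2$. The inequality
$|u^n - w^n| \leq n\,|u-w| \max(|u|,|w|)^{n-1}$ with $u = f(\ep t)$ and
$w = e^{K(\ep t)}$ gives
\begin{equation}\label{e1}
|f_n(t) - G(\ep,t)| \, \leq \, \ep^{s-2}\,\omega(\ep t)\,|t|^s e^{-t^2/8}.
\end{equation}
For $0 \leq z \leq \ep$, we have $|G(z,t)| \leq e^{-t^2/4}$ by \eqref{eta},
and $\partial_z^{m-1} G$ is the product of $G$ and a polynomial in $(z,t)$.
So, by Taylor's formula in $z$,
\begin{equation}\label{e2}
|G(\ep,t) - g_\ep(t)| \, \leq \, C\,\ep^{m-1}\,e^{-t^2/8}.
\end{equation}
The right-hand sides of \eqref{e1} and \eqref{e2} have integrals $o(\ep^{s-2})$
over $|t| \leq \eta\sqrt{n}$: the first by dominated convergence, the second
because $m-1>s-2$.

Finally, a power of $f$ is the characteristic function of an absolutely
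continuous law. Hence $|f|$ is less than 1 outside the origin and tends to zero
at infinity, so that $\rho = \sup_{|t| \geq \eta} |f(t)| < 1$. Therefore
$$
\int_{|t| > \eta\sqrt{n}} \big(|f_n| + |g_\ep|\big)\,dt \, \leq \,
\sqrt{n}\,\rho^{n-\nu} \int |f|^\nu\,dt +
C\int_{|t| > \eta\sqrt{n}} e^{-t^2/4}\,dt,
$$
which is exponentially small in $n$. This proves \eqref{four}.
\qed

\section{{\bf $L^r$-norm of the Approximating Functions}}

Although $q_z$ may change sign, the quantity
$$
\psi(z) = -r' \log \|q_z\|_r
$$
is well defined, with $\psi(0) = h_r(Z)$. By \eqref{sym}, it is an even
function of $z$.

\begin{proposition}\label{psi}
For $1 < r \leq \infty$, there are real numbers $b_j$ such that, as $z \to 0$,
\begin{equation}\label{psiexp}
\psi(z) = h_r(Z) + \sum_{1 \leq j \leq \frac{m-2}{2}} b_j z^{2j} + O(|z|^{m-1}).
\end{equation}
If $m=4$, then $b_1 = b(r)$.
\end{proposition}

To obtain \eqref{psiexp}, it is enough to show that $\|q_z\|_r^r$ (or
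$\|q_z\|_\infty$, if $r=\infty$) equals a polynomial in $z$ up to an error
$O(|z|^{m-1})$. Indeed, this quantity is positive at $z=0$, so its logarithm
has the same property, and the odd powers drop out because $\psi$ is even.

\vskip3mm
\noindent
{\bf Proof of Proposition \ref{psi} for $r<\infty$.} Fix an integer
$N \geq \max(r,m)$. For all real $u$,
$$
\Big|\,|1+u|^r - \sum_{k=0}^{N-1} \binom{r}{k} u^k\Big| \, \leq \, C\,|u|^N.
$$
For $|u| \leq \frac12$ this is Taylor's formula, and for $|u|>\frac12$ each
term on the left is bounded by a multiple of $|u|^N$. Let $Y$ have the density
$\varphi^r/\|\varphi\|_r^r$, so that $Y$ is normal with mean zero and variance
$v = 1/r$. Substituting $U = \sum_{k=1}^{m-2} Q_k(Y)\,z^k$ for $u$, and using
$\E\,|U|^N = O(|z|^N)$, we get
\begin{equation}\label{binom}
\frac{\|q_z\|_r^r}{\|\varphi\|_r^r} \, = \, \E\,|1+U|^r \, = \,
\sum_{k=0}^{N-1} \binom{r}{k}\,\E\,U^k + O(|z|^N).
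\end{equation}
Each $\E\,U^k$ is a polynomial in $z$, and \eqref{psiexp} follows.

Now let $m=4$. The right-hand side of \eqref{binom} is $1 + az^2 + O(|z|^3)$,
where
$$
a = r\,\E\,Q_2(Y) + \frac{r(r-1)}{2}\,\E\,Q_1(Y)^2.
$$
From $\E Y^2 = v$, $\E Y^4 = 3v^2$ and $\E Y^6 = 15v^3$, we find
$$
\E H_4(Y) = 3(1-v)^2, \quad \E H_6(Y) = -15(1-v)^3, \quad
\E H_3(Y)^2 = 15v^3 - 18v^2 + 9v.
$$
Hence, by \eqref{Q},
\begin{align*}
b_1 = -\frac{a}{r-1}
& = -\frac{\E\,Q_2(Y)}{1-v} - \frac{\E\,Q_1(Y)^2}{2v} \\
& = -\frac{1-v}{8}\,\gamma_4 +
\frac{15(1-v)^2 - (15v^2 - 18v + 9)}{72}\,\gamma_3^2.
\end{align*}
The last numerator equals $6 - 12v$, so $b_1 = b(r)$.
\qed

\section{{\bf Maximum of the Approximating Functions}}

The remaining case rests on the fact that $\varphi$ has a unique,
non-degenerate maximum.

\vskip3mm
\noindent
{\bf Proof of Proposition \ref{psi} for $r=\infty$.} The function $q_z(x)$ is
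$C^\infty$ in $(z,x)$, with $q_0 = \varphi$, $\varphi'(0)=0$ and
$\varphi''(0) \neq 0$. By the implicit function theorem, there is an open
interval $V \ni 0$ such that, for small $|z|$, the function $q_z$ has exactly
one critical point $x(z)$ in $V$. Moreover, $x(z)$ is $C^\infty$ and $x(0)=0$.

Each $q_z$ vanishes at infinity, and $q_z \to \varphi$ uniformly on $\R$ as
$z \to 0$. Since $\sup_{x \notin V}\varphi(x) < \varphi(0)$, for small $|z|$ the
maximum of $|q_z|$ is attained in $V$, at a point where $q_z>0$. This point has
to be $x(z)$. Thus $\|q_z\|_\infty = q_z(x(z))$ is a $C^\infty$ function of $z$
near zero, and \eqref{psiexp} follows.

If $m=4$, then by \eqref{Q} the Taylor expansion at $(z,x) = (0,0)$ is
$$
\frac{q_z(x)}{\varphi(0)} \, = \, 1 - \frac{x^2}{2} - \frac{\gamma_3}{2}\,xz +
\Big(\frac{\gamma_4}{8} - \frac{5\gamma_3^2}{24}\Big) z^2 + O(|x|^3 + |z|^3),
$$
and correspondingly $q_z'(x)/\varphi(0) = -x - \gamma_3 z/2 + O(x^2+z^2)$.
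As $x(z) = O(|z|)$, we get $x(z) = -\gamma_3 z/2 + O(z^2)$, and so
$$
\frac{\|q_z\|_\infty}{\varphi(0)} \, = \,
1 + \Big(\frac{\gamma_4}{8} - \frac{\gamma_3^2}{12}\Big) z^2 + O(|z|^3)
\, = \, 1 - b(\infty)\,z^2 + O(|z|^3).
$$
Taking logarithms gives $b_1 = b(\infty)$.
\qed

\section{{\bf Proofs of Theorems 1.1--1.3}}

\noindent
{\bf Proof of Theorem \ref{t2}.} Let $\ep = 1/\sqrt{n}$, and suppose first that
$r<\infty$. By \eqref{sym} and Proposition \ref{llt}, for large $n$ we may apply
Lemma \ref{stab} with $p = p_n$, $q = q_\ep$ and $\delta = o(\ep^{s-2})$. Since
$|q_\ep(x)| \leq Ce^{-x^2/4}$, the integral on the right of \eqref{stabineq}
is bounded in $n$. Hence
$$
\|p_n\|_r^r = \|q_\ep\|_r^r + o(\ep^{s-2}).
$$
For $r=\infty$, Proposition \ref{llt} gives
$\|p_n\|_\infty = \|q_\ep\|_\infty + o(\ep^{s-2})$ directly. In both cases
$\|q_\ep\|_r \to \|\varphi\|_r > 0$, so
$$
h_r(Z_n) = \psi(\ep) + o(\ep^{s-2}).
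$$
Now \eqref{hexp} follows from \eqref{psiexp}, because $m-1>s-2$, and because
$2j \leq m-2$ is equivalent to $2j \leq s-2$ for integer $j$.

The coefficients of an asymptotic expansion are unique. We may therefore find
$b_j$ by running the same argument with $2j+2$ in place of $s$, and then $\psi$
depends only on $r$ and $\gamma_3,\dots,\gamma_{2j+2}$. In particular,
$b_1 = b(r)$ by the case $m=4$ of Proposition \ref{psi}. Finally, $N_r = e^{2h_r}$
turns \eqref{hexp} into \eqref{Nexp}, where $c_j$ is a polynomial in
$b_1,\dots,b_j$ and $c_1 = 2b_1$.
\qed

\vskip3mm
\noindent
{\bf Proof of Theorem \ref{t1}.} Property $d)$ implies $a)$ by Theorem \ref{t2}
with $s=2$. It implies $c)$, and hence $b)$, by Proposition \ref{llt}.

For the converse we follow [B-M2]. Either of $a)$ and $b)$ provides an $n$ for
which $Z_n$ has a density in $L^1 \cap L^r$, and thus in $L^\alpha$ with
$\alpha = \min(r,2)$. By the Hausdorff--Young theorem, the Fourier transform
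maps $L^\alpha$ into $L^{\alpha'}$ for $1<\alpha \leq 2$, where
$\alpha' = \frac{\alpha}{\alpha-1}$. So $f(t/\sqrt{n})^n$ belongs to
$L^{\alpha'}$, which is \eqref{smooth} with $\nu = n\alpha'$.
\qed

\vskip3mm
\noindent
{\bf Proof of Theorem \ref{t3}.} As in [B-M2], take $s=6$ in \eqref{hexp} and
subtract consecutive terms. Since $n^{-2} - (n+1)^{-2} = O(n^{-3})$,
$$
h_r(Z_{n+1}) - h_r(Z_n) = -\frac{b(r)}{n(n+1)} + o(n^{-2}).
$$
If $b(r) \neq 0$, this difference has the sign of $-b(r)$ for all large $n$,
and so does $N_r(Z_{n+1}) - N_r(Z_n)$.
\qed

\end{document}
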